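# Rate-independent evolution from a thermally activated lattice: Balanced Viscosity solutions and an Apollonian friction law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rate-independent partial differential equations from a Markov jump process. An elastic interface on a $d$-dimensional lattice moves by single steps with Kramers rates. The lattice spacing and the temperature vanish simultaneously, with no relation between them. The limit depends on the change of force $\delta$ caused by one step. If $\delta\to0$, the process concentrates on the Balanced Viscosity solutions of a nonconvex equation with dry friction. In an explicit range of parameters, the Balanced Viscosity functional is its exact large-deviation rate. If $\delta$ is fixed and the energy is convex, the process converges to the unique solution of a different rate-independent equation, in which the Laplacian is replaced by the operator of the Abelian sandpile. For $d=2$ the friction force then depends on the Hessian of the solution through the distance to an Apollonian gasket.

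## 1. Introduction

Continuum models of plasticity, phase transformation and pinning commonly postulate a threshold law: the state moves only where the driving force reaches a critical value. The basic example is

$$A\,\mathrm{Sign}(\partial_tu)\ \ni\ \Delta u-W'(u)+f(t,x)\quad\text{in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$

If $W$ is not convex, solutions may jump, and (1.1) must be supplemented by a rule for the jumps. Both the threshold law and the jump rule should be consequences of microscopic dynamics.

**Balanced Viscosity solutions.** One jump rule comes from adding a small viscosity and letting it vanish [EM]. Mielke, Rossi and Savaré developed this into the theory of Balanced Viscosity (BV) solutions [MRS1–MRS4]. The limit retains a memory of the viscosity through a *contact potential*, which measures the energy dissipated during a jump. Different viscosities give different contact potentials.

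**Their stochastic origin.** Bonaschi and Peletier [BP] considered one particle hopping on a line with Kramers rates. They first sent the step to zero, obtaining a large-deviation functional. They then sent the temperature to zero, and proved that this functional converges to the one defining BV solutions. Bonaschi and Rossi [BR] carried out the second limit in $\mathbb R^d$ and found the contact potential

$$\mathfrak p(v,\xi)=\|v\|_1\,(A\vee\|\xi\|_\infty). \tag{1.2}$$

In both papers the number of degrees of freedom is fixed and the rate-independent limit is taken after the continuum limit. A material, however, has so many sites that thermally improbable events happen all the time. It is not clear from these results whether an equation such as (1.1) survives.

**Our results.** We give the same Kramers rates to each site of an interface with about $N^d$ sites, at inverse temperature $n$. One step changes the force on the neighbouring sites by $\delta$. We let $N,n\to\infty$ in an arbitrary way and find two regimes.

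- *Small steps.* If $\delta\to0$, the process concentrates exponentially fast on the BV solutions of (1.1), with the $L^1$–$L^\infty$ version of (1.2) as contact potential (**Theorem 4.1**). No convexity is needed. The infinite-dimensional analogue of the functional of [BR] gives a large-deviation upper bound. The matching lower bound holds when $\log N\ll n\ll\sqrt N$ and $n\delta$ is bounded (**Theorem 4.2**).
- *Steps of fixed size.* If $\delta>0$ is fixed and $W'$ is strictly increasing, the process converges uniformly to the unique viscosity solution of a fully nonlinear rate-independent equation (**Theorem 4.3**). This limit need not solve (1.1) for any value of the friction coefficient. In two dimensions its flow rule is explicit and fractal (**Corollary 4.4**).

Thus thermal activation does produce the BV solutions of (1.1), jump rule included, and the assumption of small steps cannot be removed.

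Rate-independent continuum laws have been derived from deterministic viscous models, for instance in [MTr]. Evans and Rezakhanlou [ER] obtained a gradient-constrained evolution from a random growth model with instantaneous relaxation. Hudson [H] treated thermal activation for finitely many dislocations. We know of no earlier derivation of BV solutions of a PDE from a Markov process.

The link between pinned elastic media and sandpiles is known in physics [NM]. The sandpile operator, and the idea of building barriers from translates of one integer superharmonic function, are due to Pegden and Smart [PS]. The Apollonian description of the operator is a theorem of Levine, Pegden and Smart [LPS]. We also use the reparametrization technique of [EM, MRS1] and the half-relaxed limits of [BS]. Viscosity solutions of equations with dry friction were studied in [CD].

There are two new ingredients. The first is an exponential martingale that yields the energy-dissipation inequality, with the potential (1.2), along individual sample paths. The second is a pair of Lyapunov functions that keep sandpile barriers effective under thermal noise, however large the system is.

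**Plan of the paper.** Section 2 introduces the process and Section 3 the two limit evolutions. The main results are stated in Section 4 and proved in Sections 5 and 6.

## 2. The stochastic model

Throughout, $\Omega=(0,1)^d$, $A>0$, and

$$W\in C^2(\mathbb R),\quad W\ge0,\quad |W''|\le L,\qquad f\in C^1([0,\infty)\times\overline\Omega).$$

We put $g(t,x,r):=f(t,x)-W'(r)$ and

$$\mathcal E(t,u):=\int_\Omega\Big(\tfrac12|\nabla u|^2+W(u)-f(t)u\Big)dx\quad\text{for }u\in H^1_0(\Omega),$$

with $\mathcal E=+\infty$ elsewhere in $L^1(\Omega)$.

The parameters are an integer $N\ge2$, the inverse temperature $n\ge1$, and $\delta>0$. Set

$$a:=\delta N^{-2},\qquad b:=aN^{-d},\qquad \delta':=d\delta+La/2.$$

We always assume $\delta'\le 3A/4$. In each of our theorems this holds eventually.

Let $\Omega_N:=\Omega\cap N^{-1}\mathbb Z^d$. We extend functions on $\Omega_N$ by zero to the boundary and identify them with their piecewise affine interpolants on the Kuhn triangulation. Let $\varphi_x$ be the hat function at $x$, and let $\Delta_Nv(x):=N^2\sum_{y\sim x}(v(y)-v(x))$. Then

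$$\int\varphi_x=N^{-d},\qquad \int\nabla v\cdot\nabla\varphi_x=-N^{-d}\Delta_Nv(x).$$

The discrete energy and force are

$$\mathcal E_N(t,v):=\tfrac12\|\nabla v\|_2^2+N^{-d}\sum_{x\in\Omega_N}\big(W(v(x))-f(t,x)v(x)\big),$$

$$\xi_N(t,v)(x):=\Delta_Nv(x)+g(t,x,v(x)).$$

As $N\to\infty$, the differences $\mathcal E_N-\mathcal E$ and $\partial_t\mathcal E_N-\partial_t\mathcal E$ tend to zero, uniformly for bounded $t$ and for lattice functions in bounded subsets of $H_0^1$.

**The process.** The process $U$ starts from $U(0)=0$ and performs the steps

$$v\ \longrightarrow\ v\pm a\varphi_x\qquad\text{at rate}\qquad a^{-1}\exp\big(n(\pm\xi_N(t,v)(x)-A)\big). \tag{2.1}$$

The mean velocity of a site is $2e^{-nA}\sinh(n\xi_N)$, which is the law of [BP, BR] up to a constant. For quadratic $W$ and frozen time, the rates satisfy detailed balance with respect to $\exp(-2n\mathcal E_N/b)$.

We call $\zeta:=\pm\xi_N(t,v)(x)$ the *force along the step*. A step has $L^1$-norm $b$, and Taylor's formula gives

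$$\big|\mathcal E_N(t,v\pm a\varphi_x)-\mathcal E_N(t,v)+b\zeta\big|\le b\delta'. \tag{2.2}$$

Lemma 5.1 will show that the process does not explode.

## 3. The two limit evolutions

### 3.1. Balanced Viscosity solutions

Fix $T>0$ and let $X:=L^1((0,T)\times\Omega)$. For $u\in H^1_0(\Omega)$ define the slope

$$\mathcal S(t,u):=\|\Delta u+g(t,\cdot,u)\|_{L^\infty(\Omega)}\in[0,\infty],$$

and put $\mathcal S=+\infty$ elsewhere in $L^1$. By Ehrling's lemma,

$$L\|w\|_2^2\le\tfrac12\|\nabla w\|_2^2+C\|w\|_1^2\qquad\text{for }w\in H_0^1(\Omega). \tag{3.1}$$

Hence bounds on $\mathcal S(t,u)$ and $\|u\|_1$ give a bound in $H_0^1$. It follows that $\mathcal S$ is lower semicontinuous on $[0,T]\times L^1$.

We use the parametrized form of the BV concept [MRS1, MRS3]. The metric derivative in $L^1$ is denoted by $|\mathsf u'|$, and $0\cdot\infty=0$.

**Definition 3.1.** A Lipschitz curve $(\mathsf t,\mathsf u):[0,S]\to[0,T]\times L^1(\Omega)$ is *admissible* if $\mathsf t$ is nondecreasing and onto, $\mathsf u(0)=0$, and

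$$\mathcal S(\mathsf t,\mathsf u)\le A\ \text{ a.e. on }\{\mathsf t'>0\},\qquad \int_0^S\mathcal S(\mathsf t,\mathsf u)|\mathsf u'|\,ds<\infty .$$

Its *defect* is

$$\mathcal D(\mathsf t,\mathsf u):=\mathcal E(T,\mathsf u(S))-\mathcal E(0,0)+\int_0^S\Big[\big(A\vee\mathcal S(\mathsf t,\mathsf u)\big)|\mathsf u'|-\partial_t\mathcal E(\mathsf t,\mathsf u)\,\mathsf t'\Big]ds .$$

The curve *represents* a function $u$ if $u(t)\in\mathsf u(\mathsf t^{-1}(t))$ for all $t$. This determines $u$ as an element of $X$.

For $u\in X$, let $\mathscr J(u)$ be the infimum of the defects of the curves representing it, with $\inf\emptyset=\infty$. A *BV solution of (1.1)* is a function represented by a curve with zero defect.

The intervals on which $\mathsf t$ is constant describe the jumps. There the dissipation is given by (1.2), while elsewhere it is $A|\mathsf u'|$. So $\mathscr J$ is the parametrized counterpart of the trajectory functional of [BR].

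**Lemma 3.2.** *Along an admissible curve, $e(s):=\mathcal E(\mathsf t(s),\mathsf u(s))$ is absolutely continuous, and $e'\ge\partial_t\mathcal E\,\mathsf t'-\mathcal S|\mathsf u'|$ a.e. Hence $\mathcal D\ge0$, and $\mathcal D=0$ means that the energy balance holds on every subinterval.*

*Proof.* By (3.1), $\mathcal E(t,\cdot)$ is $\lambda$-convex along segments in $L^1$ for some $\lambda<0$, and

$$\mathcal E(t,v)-\mathcal E(t,u)\ge-\mathcal S(t,u)\|v-u\|_1-C\|v-u\|_1^2 . \tag{3.2}$$

In particular the local slope of $\mathcal E(0,\cdot)$ is at most $\mathcal S(t,\cdot)+C$. The local slope of a lower semicontinuous, geodesically $\lambda$-convex functional is a strong upper gradient [AGS, Cor. 2.4.10]. Therefore $\mathcal E(0,\mathsf u(\cdot))$ is absolutely continuous, with zero derivative a.e. on $\{|\mathsf u'|=0\}$.

The difference $e-\mathcal E(0,\mathsf u)$ is Lipschitz, so $e$ is absolutely continuous and $e'=\partial_t\mathcal E\,\mathsf t'$ a.e. on $\{|\mathsf u'|=0\}$. At almost every other point $\mathcal S$ is finite, and the inequality follows from (3.2). ∎

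### 3.2. The sandpile equation

For a symmetric matrix $M$ let $q_M(y):=\frac12y\cdot My$. Let $\Delta_1w(y):=\sum_{y'\sim y}(w(y')-w(y))$ be the Laplacian of $\mathbb Z^d$. Following [PS], for $k\in\mathbb Z$ we set

$$\Gamma_k:=\text{closure of }\{M:\ \exists\,w:\mathbb Z^d\to\mathbb Z\ \text{ with }\ w\ge q_M,\ \Delta_1w\le k\},$$

and $\sigma(M):=\min\{k:M\in\Gamma_k\}$. The function $\sigma$ is nondecreasing and satisfies

$$\operatorname{tr}M\le\sigma(M)<\operatorname{tr}M+2d. \tag{3.3}$$

For the first inequality, evaluate $\Delta_1$ at a minimum point of $w-q_M+\varepsilon|y|^2$. For the second, take $w=\lceil q_M\rceil$. Define

$$F^+(M):=\delta\,\sigma(M/\delta),\qquad F^-(M):=-F^+(-M).$$

With $g=g(t,x,u)$, the limit system reads formally

$$\begin{gathered}F^+(D^2u)+g\le A,\qquad F^-(D^2u)+g\ge-A,\\ \pm\partial_tu>0\ \Longrightarrow\ F^\pm(D^2u)+g=\pm A .\end{gathered} \tag{3.4}$$

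Replacing $F^\pm$ by the trace gives (1.1). Since $F^\pm$ are discontinuous, (3.4) is understood as follows.

**Definition 3.3.** A locally bounded upper semicontinuous function $u$ on $[0,\infty)\times\overline\Omega$ is a *subsolution* of (3.4) if the following holds. Whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at a point of $(0,\infty)\times\Omega$, then at this point, for every $\varepsilon>0$,

$$F^-(D^2\phi+\varepsilon I)+g\ge-A,\qquad \partial_t\phi>0\ \Rightarrow\ F^+(D^2\phi+\varepsilon I)+g\ge A. \tag{3.5}$$

A locally bounded lower semicontinuous $u$ is a *supersolution* if, at local minima of $u-\phi$ and for every $\varepsilon>0$,

$$F^+(D^2\phi-\varepsilon I)+g\le A,\qquad \partial_t\phi<0\ \Rightarrow\ F^-(D^2\phi-\varepsilon I)+g\le-A. \tag{3.6}$$

A *viscosity solution* is a function with both properties.

Only the sign of $\partial_t\phi$ enters, so this notion is invariant under smooth increasing changes of time.

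**Proposition 3.4.** *Let $W'$ be strictly increasing. If a subsolution $u$ and a supersolution $v$ satisfy $u\le v$ for $t=0$ and on $\partial\Omega$, then $u\le v$ everywhere.*

*Proof.* Suppose $u>v$ at some point with $t<T$. For small $\eta>0$ the function

$$u-v-\frac{\eta}{T-t}-\eta(d-|x|^2)$$

has a positive maximum on $[0,T)\times\overline\Omega$. It is attained only at interior points, and $u>v$ there.

Double the variables $(t,x)$ and apply [CIL, Lemma 3.1 and Thm. 3.2]. This gives two sequences of points converging to a maximum point, along which the values of $u$ and $v$ converge to their values at that point. It also gives elements of the closed superjet of $u$ and the closed subjet of $v$ at these points. Their time derivatives $\tau_1,\tau_2$ and spatial Hessians $M_1,M_2$ satisfy

$$\tau_1>\tau_2,\qquad M_1+\eta I\le M_2-\eta I .$$

Conditions (3.5) and (3.6) pass to closed jets, because $\varepsilon$ is arbitrary. Let $g_1,g_2$ be the values of $g$ at the two points. If $\tau_1>0$, then

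$$F^+(M_2-\eta I)+g_2\le A\le F^+(M_1+\eta I)+g_1 .$$

Otherwise $\tau_2<0$, and the same chain holds with $F^-$ and $-A$. In both cases $g_2\le g_1$. In the limit we get $W'(u)\le W'(v)$ at the maximum point, a contradiction. ∎

## 4. Main results

We consider sequences $(N_j,n_j,\delta_j)$ and the corresponding processes $U_j$. The index is often dropped from the parameters.

### 4.1. Small steps

**Theorem 4.1.** *Let $N_j\to\infty$, $n_j\to\infty$ and $\delta_j\to0$.*

1. *There are events $G_j$ with $\mathbb P(G_j)\to1$ such that every sequence of sample paths $u_j\in G_j$ has a subsequence converging in $H^1_0(\Omega)$, at every $t\in[0,T]$, to a BV solution of (1.1).*
2. *Let $\mathrm{Sol}\subset X$ be the set of BV solutions. For every $\eta>0$ there is $c>0$ such that, for large $j$,*
$$\mathbb P\big(\operatorname{dist}_X(U_j,\mathrm{Sol})>\eta\big)\le2e^{-cn_j/b_j}.$$
3. *For every closed $\mathcal F\subset X$,*
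$$\limsup_{j\to\infty}\frac{b_j}{n_j}\log\mathbb P(U_j\in\mathcal F)\le-\inf_{\mathcal F}\mathscr J .$$

**Theorem 4.2.** *Assume in addition that*

$$\frac{\log N_j}{n_j}\to0,\qquad \frac{n_j^2}{N_j}\to0,\qquad \sup_j n_j\delta_j<\infty. \tag{4.1}$$

*Then, for every open $\mathcal O\subset X$,*

$$\liminf_{j\to\infty}\frac{b_j}{n_j}\log\mathbb P(U_j\in\mathcal O)\ge-\inf_{\mathcal O}\mathscr J .$$

BV solutions need not be unique, so Theorem 4.1 asserts convergence to a set. We do not claim that the range (4.1) is optimal.

### 4.2. Steps of fixed size

**Theorem 4.3.** *Fix $\delta>0$ with $2d\delta\le A$. Let $W'$ be strictly increasing, and let $|g(0,x,0)|<A$ on $\overline\Omega$. Then (3.4) has a unique viscosity solution $u$ vanishing for $t=0$ and on $\partial\Omega$. Whenever $N_j\to\infty$ and $n_j\to\infty$,*

$$\sup_{[0,T]\times\overline\Omega}|U_j-u|\to0\quad\text{in probability, for every }T>0 .$$

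The condition $2d\delta\le A$ prevents a forward step from making a backward step likely. We do not treat nonconvex energies in this regime.

For $d=2$, let $\mathcal B$ be the union of the Apollonian packings generated by the lines $z_1=2k$, $z_1=2k+2$ and the unit circle centred at $(2k+1,0)$, for $k\in\mathbb Z$. The *gasket* is the complement of the open discs bounded by the circles of $\mathcal B$. Let $\rho(z)$ be the distance from $z\in\mathbb R^2$ to the gasket, and put $z(M):=(M_{11}-M_{22},\,2M_{12})$.

**Corollary 4.4.**

1. *Let $d=2$, and write $(A-g)/\delta=k+\theta$ with $k\in\mathbb Z$ and $0\le\theta<1$. Near a point where a solution of (3.4) is $C^2$, $\partial_tu>0$ and $\theta\neq0$, it obeys the flow rule*
$$\Delta u+g=A-\delta\Big[1+\theta-\rho\big(\delta^{-1}z(D^2u)-(k-1,0)\big)\Big]. \tag{4.2}$$
2. *Let $d\ge1$, $W(r)=r^2/2$, $f(t,x)=t$ and $T>A$. Then the limit $u$ in Theorem 4.3 is not a BV solution of (1.1) on $[0,T]$, even if $A$ is replaced in (1.1) by any other constant $A'>0$.*

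In (1.1) the right-hand side of (4.2) would be the constant $A$. Here it depends on the trace-free part of $D^2u$, although the macroscopic energy is isotropic.

## 5. Proofs of Theorems 4.1 and 4.2

Constants $C$ do not depend on $j$. Define the *soft slope*

$$\mathcal S_N(t,v):=\frac1n\log\Big(\frac1{|\Omega_N|}\sum_{x\in\Omega_N}\cosh\big(n\,\xi_N(t,v)(x)\big)\Big).$$

It satisfies $0\le\mathcal S_N\le\max_x|\xi_N|$. The total jump rate is

$$\Lambda=\omega\,e^{n(\mathcal S_N-A)},\qquad\text{where }\ \omega:=2|\Omega_N|/a\ \text{ and }\ 2^{1-d}\le b\omega\le2. \tag{5.1}$$

Let $\tau_k$ be the time of the $k$-th step and $\zeta_k$ the force along it. Put $\mathcal S^k:=\mathcal S_N(\tau_k,U(\tau_k-))$, and let $K(t)$ be the number of steps up to time $t$.

**Lemma 5.1.** *The process does not explode. For $c>0$ there is an event $G(c)$, of probability at least $1-2e^{-cn/b}$, on which, for all $t\le T$,*

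$$\begin{aligned}\mathcal E_N(t,U(t))&+b\sum_{\tau_k\le t}\big(A\vee\mathcal S^k-\delta'\big)\\ &\le\mathcal E_N(0,0)+\int_0^t\partial_t\mathcal E_N(r,U(r))\,dr+c+\frac{2T}n,\end{aligned} \tag{5.2}$$

$$\int_0^Te^{n(\mathcal S_N(t,U(t))-A)}dt\le2^d\big(bK(T)+cn\big), \tag{5.3}$$

$$\|\nabla U(t)\|_2^2+bK(T)\le C(1+c). \tag{5.4}$$

*Proof.* Attach a predictable weight $\psi$ to each possible step. Up to the explosion time,

$$\exp\Big(\sum_{\tau_k\le t}\psi_k-\int_0^t\sum_{\text{steps}}\text{rate}\cdot(e^\psi-1)\,dr\Big)$$

is a positive local martingale. So the probability that it ever exceeds $e^{cn/b}$ is at most $e^{-cn/b}$.

First take $\psi=n(A\vee\mathcal S_N-\zeta)$. Then $\text{rate}\cdot e^\psi$ is the same for all steps, and

$$\sum_{\text{steps}}\text{rate}\cdot(e^\psi-1)=\omega\big(e^{n(\mathcal S_N-A)_+}-e^{n(\mathcal S_N-A)}\big)\le\omega\le\frac2b .$$

Off the exceptional event we therefore have $b\sum_{\tau_k\le t}(A\vee\mathcal S^k-\zeta_k)\le c+2T/n$. Together with (2.2), this gives (5.2) up to the explosion time.

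Now $\mathcal E_N\ge\frac14\|\nabla v\|_2^2-C$, $|\partial_t\mathcal E_N|\le C(\mathcal E_N+C)$ and $A-\delta'\ge A/4$. Gronwall's lemma yields (5.4). Letting $c\to\infty$ excludes explosion.

Finally, the choice $\psi=-1$ gives $(1-e^{-1})\int_0^T\Lambda\le K(T)+cn/b$ off a second exceptional event. By (5.1) this implies (5.3). ∎

**Proposition 5.2.** *Under the assumptions of Theorem 4.1, let $0<c_j\to c<\infty$, and let $u_j\in G_j(c_j)$ be sample paths. Along a subsequence, $u_j(t)\to u(t)$ in $L^2$ for every $t$, and $u$ is represented by an admissible curve with $\mathcal D\le c$. If $c=0$, the convergence holds in $H_0^1$.*

*Proof.* *Step 1: lower semicontinuity.* Let $t_j\to t$, and let $v_j\rightharpoonup v$ in $H^1_0$ be lattice functions. We claim that

$$\mathcal S(t,v)\le\liminf_j\mathcal S_N(t_j,v_j). \tag{5.5}$$

Since $y_+\le e^{ny}/n$, the average of $(|\xi_N|-\mathcal S_N)_+$ over $\Omega_N$ is at most $2/n$. Thus, for $\phi\in C_c^\infty(\Omega)$,

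$$\Big|N^{-d}\sum\xi_N\phi\Big|\le\mathcal S_N\,N^{-d}\sum|\phi|+\frac2n\|\phi\|_\infty .$$

After a summation by parts, the sum on the left converges to $\int(v\Delta\phi+g(t,x,v)\phi)$. This proves (5.5).

*Step 2: reparametrization.* Put $s_j(t):=t+bK_j(t)$. The $k$-th step corresponds to the interval $[s_j(\tau_k-),s_j(\tau_k))$, of length $b$. On this interval set

$$\mathsf t_j=\tau_k,\qquad \mathsf u_j=u_j(\tau_k-),\qquad m_j=1.$$

At the remaining points $s=s_j(t)$ set $\mathsf t_j=t$, $\mathsf u_j=u_j(t)$ and $m_j=0$. Extend $(\mathsf t_j,\mathsf u_j)$ as a constant, and $m_j$ by zero, beyond $s_j(T)$.

The functions $\mathsf t_j$ are $1$-Lipschitz, and

$$\|\mathsf u_j(s')-\mathsf u_j(s)\|_1\le b+\int_s^{s'}m_j .$$

By (5.4), the $\mathsf u_j$ take values in a bounded subset of $H^1_0$, and $s_j(T)$ is bounded. By the Ascoli and Helly theorems, along a subsequence:

- $(\mathsf t_j,\mathsf u_j)\to(\mathsf t,\mathsf u)$ uniformly in $\mathbb R\times L^2$;
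- $m_j\rightharpoonup^* m$ and $\mathsf t_j'\rightharpoonup^*\mathsf t'$ in $L^\infty$, with $|\mathsf u'|\le m$;
- $s_j(t)\to s(t)$ for every $t$.

Hence $u_j(t)\to u(t):=\mathsf u(s(t))$ and $\mathsf t(s(t))=t$. We take $S=s(T)$.

*Step 3: passage to the limit.* If $0\le\varrho_j\rightharpoonup^*\varrho$, $H_j\ge0$ and $\liminf H_j\ge H$ pointwise, then $\liminf\int\varrho_jH_j\ge\int\varrho H$. To see this, replace $H_j$ by $R\wedge\inf_{i\ge l}H_i$ and let $l,R\to\infty$. We apply this fact twice, using (5.5).

For $\eta>0$ we have $y_+\le\eta+e^{n(y-\eta)}/n$. So (5.3) and (5.4) give

$$\int\mathsf t_j'\,\big(\mathcal S_N(\mathsf t_j,\mathsf u_j)-A\big)_+ds\le T\eta+Ce^{-n\eta}.$$

Therefore $\mathsf t'\,(\mathcal S(\mathsf t,\mathsf u)-A)_+=0$ a.e.

Next, $b\sum_{\tau_k\le t}A\vee\mathcal S^k=\int_0^{s_j(t)}m_j\,(A\vee\mathcal S_N(\mathsf t_j,\mathsf u_j))\,ds$, and $\delta'bK_j(T)\to0$. Hence (5.2) gives

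$$\limsup_j\mathcal E(t,u_j(t))+\int_0^{s(t)}(A\vee\mathcal S)|\mathsf u'|\,ds\le\mathcal E(0,0)+\int_0^{s(t)}\partial_t\mathcal E\,\mathsf t'\,ds+c .$$

With $t=T$, this shows that the curve is admissible and that $\mathcal D\le c$. If $c=0$, Lemma 3.2 gives $\limsup\mathcal E(t,u_j(t))\le\mathcal E(t,u(t))$ for every $t$. The Dirichlet integrals then converge, which gives strong convergence in $H_0^1$. ∎

**Proof of Theorem 4.1.** For (1), take $G_j=G_j(\sqrt{b_j/n_j})$ and apply Proposition 5.2.

If (2) fails for some $\eta$, there is a subsequence $j_l$ along which the event in (2) meets $G_{j_l}(1/l)$. This contradicts Proposition 5.2 with $c=0$.

For (3), let $0<c<\inf_{\mathcal F}\mathscr J$. By Proposition 5.2, the events $\{U_j\in\mathcal F\}$ and $G_j(c)$ are disjoint for large $j$. ∎

**Proof of Theorem 4.2.** Let $(\mathsf t,\mathsf u)$ be an admissible curve representing $u\in\mathcal O$. We construct events on which $U_j\to u$ in $X$, and whose probabilities are at least $\exp(-(\mathcal D+o(1))n/b)$.

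*Step 1: a partition.* Stop the curve when $\mathsf t$ first reaches $T$. By Lemma 3.2 this does not increase $\mathcal D$. Reparametrize so that $\mathsf t'+|\mathsf u'|=1$ a.e.

Then $H:=A\vee\mathcal S(\mathsf t,\mathsf u)$ is integrable and $H(0)<\infty$. By lower semicontinuity, $H(S)=A$. We call a point $s$ *stable* if $H(s)=A$.

Translations are continuous in $L^1$. Averaging over the shift, we find a shifted grid of mesh $1/n$ on which the left and right endpoint approximations of $H$ both converge to $H$ in $L^1$. Add the points $0$ and $S$. Insert a stable point in each cell on which $\mathsf t$ is not constant.

Denote the resulting points by $s_i$. Put $(\mathsf t_i,\mathsf u_i):=(\mathsf t,\mathsf u)(s_i)$ and $H_i:=H(s_i)\vee H(s_{i+1})$. Then

$$\sum_iH_i\le Cn,\qquad \sum_iH_i\|\mathsf u_{i+1}-\mathsf u_i\|_1\le\int_0^SH|\mathsf u'|\,ds+o(1). \tag{5.6}$$

Each cell with $\mathsf t_{i+1}>\mathsf t_i$ has a stable endpoint.

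*Step 2: a lattice path.* Let $w\in H_0^1$ with $\Delta w\in L^\infty$. Odd reflection gives $\|w\|_{W^{2,p}}\le C_p\|\Delta w\|_\infty$ for all $1<p<\infty$. Consequently

$$\|w\|_{C^1}\le\eta\|\Delta w\|_\infty+C_\eta\|w\|_1\qquad\text{for every }\eta>0.$$

Elliptic regularity and this inequality give $\|\Delta\mathsf u_i\|_\infty\le CH(s_i)$. They also give $\|\mathsf u_{i+1}-\mathsf u_i\|_\infty=o(1)H_i$, uniformly in $i$.

Let $R_N$ be the Ritz projection, defined by $\Delta_NR_Nw(x)=N^d\int\varphi_x\Delta w$. On nonobtuse regular meshes, such as ours, $\|R_Nw-w\|_\infty\le CN^{-1}\|w\|_{W^{2,p}}$ for $p>d$ [CR].

Let $\lambda$ run from $0$ to $1$, and round $R_N((1-\lambda)\mathsf u_i+\lambda\mathsf u_{i+1})$ down to $a\mathbb Z$ at each site. Performing simultaneous changes one at a time gives a sequence of $K_i$ steps, with

$$bK_i\le\|\mathsf u_{i+1}-\mathsf u_i\|_1+CH_i/N+a. \tag{5.7}$$

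Rounding changes $\Delta_N$ by at most $4d\delta$, and $\Delta_NR_Nw$ is a local average of $\Delta w$. So for times $|t-\mathsf t_i|\le C/n$, the states of this sequence satisfy

$$\max_x|\xi_N|\le H_i+C\Big(\delta+\frac1n+\frac{H_i}N+\|\mathsf u_{i+1}-\mathsf u_i\|_\infty\Big)\le(1+\eta_j)H_i, \tag{5.8}$$

where $\eta_j\downarrow0$. For the state at a stable point $s_i$, the term $\|\mathsf u_{i+1}-\mathsf u_i\|_\infty$ is absent and $H_i$ may be replaced by $A$. By (4.1), that state satisfies

$$\max_x|\xi_N|\le A+C/n. \tag{5.9}$$

Concatenate these sequences, and let $K$ be the total number of steps. Put $H^k:=(1+\eta_j)H_i$ if the $k$-th step belongs to cell $i$. Since $\sum H_i^2/N\le Cn^2/N\to0$, estimates (5.6) and (5.7) give

$$b\sum_{k\le K}H^k\le\int_0^SH|\mathsf u'|\,ds+o(1). \tag{5.10}$$

In particular $bK\le C$.

*Step 3: the event.* For each cell, schedule a pause of length $\mathsf t_{i+1}-\mathsf t_i$ at one of its stable endpoints. Let $E_j$ be the event that $U_j$ follows the lattice path with the following timing. It makes no step during the pauses. It makes the $k$-th step within time

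$$\ell_k:=b\,n^{-2}e^{-n(H^k-A)}$$

of the end of the preceding step or pause.

We have $\sum\ell_k\le C/n^2$. So on $E_j$ the cell $i$ is traversed at times within $C/n$ of $\mathsf t_i$, and (5.8) and (5.9) apply. Moreover $U_j\to u$ in $X$, uniformly on $E_j$. The final state converges to $\mathsf u(S)$ in $H_0^1$. Summing (2.2) over the steps gives, uniformly on $E_j$,

$$b\sum_{k\le K}\zeta_k=\mathcal E(0,0)-\mathcal E(T,\mathsf u(S))+\int_0^S\partial_t\mathcal E\,\mathsf t'\,ds+o(1). \tag{5.11}$$

The density of the jump times along this path is $e^{-\int\Lambda}\prod_ka^{-1}e^{n(\zeta_k-A)}$. By (5.1), (5.8) and (5.9), $\int\Lambda\le C/b+2K/n^2$ on $E_j$. Integrating the density over the windows of lengths $\ell_k$, we obtain

$$\frac bn\log\mathbb P(E_j)\ge-\sup_{E_j}\,b\sum_{k\le K}(H^k-\zeta_k)-\frac{C(1+\log N+\log n)}n .$$

By (5.10), (5.11) and (4.1), the right-hand side is at least $-\mathcal D(\mathsf t,\mathsf u)-o(1)$. ∎

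## 6. Proofs of Theorem 4.3 and Corollary 4.4

We now work under the assumptions of Theorem 4.3. If $N$ is large compared with $e^n$, the process violates the threshold law at many places. The next two propositions show that these violations do not accumulate.

Fix an open box $D\subset\Omega$, an interval $J=[t_1,t_2]$, a polynomial $P(x)$ of degree at most two with Hessian $M$, and $\varepsilon,\eta>0$. Let $D_N:=D\cap\Omega_N$, and let $\partial D_N$ be its outer lattice boundary.

**Proposition 6.1 (Pinning).** *Suppose $F^+(M+\varepsilon I)+g(t,x,P(x))<A$ on $J\times\overline D$. Then the following event has probability tending to zero:*

- *$U_j\le P$ on $(\{t_1\}\times D_N)\cup(J\times\partial D_N)$, and*
- *$U_j>P+\eta$ somewhere in $J\times D_N$.*

**Proposition 6.2 (Avalanche).** *Suppose $F^+(M-\varepsilon I)+g(t,x,P(x))>A$ on $J\times\overline D$, and let $R>0$. Then the following event has probability tending to zero:*

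- *$U_j\ge P-R$ on $\{t_1\}\times D_N$ and $U_j\ge P$ on $J\times\partial D_N$, and*
- *$U_j<P-\eta$ somewhere in $[t_1+\eta,t_2]\times D_N$.*

Both proofs use lattice units:

$$B:=ND_N,\qquad \partial B:=N\partial D_N,\qquad h(y):=U_j(t,y/N)/a\in\mathbb Z,\qquad Q(y):=P(y/N)/a.$$

The force is $\delta\Delta_1h+g$, and $Q$ has Hessian $M/\delta$. Put

$$\kappa:=\frac{\varepsilon}{8\delta},\qquad C_\kappa:=\sum_{y\in\mathbb Z^d}e^{-\kappa|y|^2}.$$

For $z\in\mathbb Z^d$, round $Q(z)$ and $\nabla Q(z)$ to integers. This gives an affine function $p_z$ with integer coefficients such that

$$|Q(y)-p_z(y)-q_{M/\delta}(y-z)|\le\kappa|y-z|^2+C_0\qquad\text{for all }y. \tag{6.1}$$

Here $C_0$ is an integer depending only on $\kappa$ and $d$.

In each proof, $\gamma>0$ is a uniform margin in the assumed strict inequality. We restrict to the event that the stated inequality at time $t_1$ holds. We stop the process when the inequality on $\partial B$ first fails. Its generator is denoted by $\mathcal L$.

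**Proof of Proposition 6.1.** Let $k:=\sigma((M+\varepsilon I)/\delta)$. By the definition of $\Gamma_k$, there is an integer-valued $w\ge q_{M/\delta}+2\kappa|\cdot|^2$ with $\Delta_1w\le k$. By (6.1), the functions $w_z:=w(\cdot-z)+p_z+C_0$ satisfy

$$\Delta_1w_z\le k,\qquad w_z(y)\ge Q(y)+\kappa|y-z|^2,\qquad w_z(z)\le Q(z)+C. \tag{6.2}$$

Define

$$Y_z:=0\vee\max_B(h-w_z),\qquad Z:=\sum_{z\in B}e^{Y_z}.$$

Then $Z(t_1)=|B|$, and $h(y)-Q(y)\le Y_y+C$ for $y\in B$.

The quantity $Y_z$ can increase only by one unit, through an upward step at a site $y$ with $h(y)=w_z(y)+Y_z$. We have $h\le w_z+Y_z$ on $B\cup\partial B$, so at such a site $\Delta_1h(y)\le k$. Also $h(y)\ge Q(y)$, and $g$ is decreasing in its last argument. Hence the force at $y$ is at most $A-\gamma$, and the step has rate at most $e^{-n\gamma}/a$.

At such a site, (6.2) also gives

$$Y_z\le h(y)-Q(y)-\kappa|y-z|^2\le Y_y+C-\kappa|y-z|^2 .$$

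Summing over $z$ and $y$, we find

$$\mathcal LZ\le Ca^{-1}e^{-n\gamma}\sum_{y,z\in B}e^{Y_y-\kappa|y-z|^2}\le Ca^{-1}e^{-n\gamma}Z .$$

If $U_j>P+\eta$ somewhere, then $Z\ge e^{\eta/a}/C$. By the maximal inequality for positive supermartingales, this has probability at most

$$CN^d\exp\big((Ct_2e^{-n\gamma}-\eta)/a\big).$$

Since $1/a=N^2/\delta$, the bound tends to zero. ∎

**Proof of Proposition 6.2.** *Step 1: a finite avalanche.* Put $M_1:=(M-\varepsilon I)/\delta$ and $k:=\sigma(M_1)-1$, so that $M_1\notin\Gamma_k$.

Start from $w^0:=\lfloor q_{M_1}\rfloor$. Inspect the sites of $\mathbb Z^d$ in an order in which each occurs infinitely often. Raise a site by one whenever its Laplacian is at least $k+1$ at the inspection.

We claim that the origin is raised infinitely often. If a site is raised only finitely often, the same holds for its neighbours, since otherwise its Laplacian would tend to $+\infty$. So if the claim fails, the procedure converges to an integer-valued $w\ge q_{M_1}-1$ with $\Delta_1w\le k$. This contradicts $M_1\notin\Gamma_k$.

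We can therefore fix $m\ge1$ and functions $w^0,\dots,w^m$ such that

$$w^{i+1}=w^i+\mathbf 1_{\{y_i\}},\qquad \Delta_1w^i(y_i)\ge k+1,\qquad C_\kappa e^{2C_0-w^m(0)}\le\tfrac12 . \tag{6.3}$$

By (3.3), $\Delta_1w^0>\operatorname{tr}M_1-2d>k+1-4d$. Raising a site leaves its Laplacian at least $k+1-2d$ and does not lower the other Laplacians. Thus

$$\Delta_1w^i\ge k+1-4d\qquad\text{everywhere, for all }i. \tag{6.4}$$

Put $w^i_z:=w^i(\cdot-z)+p_z-C_0$. By (6.1),

$$w_z^0(y)\le Q(y)-\kappa|y-z|^2,\qquad w^i_z\le w_z^0+m,\qquad w_z^i(z)\ge Q(z)-2C_0+w^i(0). \tag{6.5}$$

*Step 2: the Lyapunov function.* Consider pairs of integers $(\ell,i)$ with $\ell\le-m$ and $0\le i\le m$, ordered lexicographically. For $z\in B$, let $(\ell_z,i_z)$ be the largest pair such that $h\ge w^i_z+\ell$ on $B$. Define

$$V_z:=e^{-\ell_z}\Big(1-\frac{i_z}{2m}\Big),\qquad Z:=\sum_{z\in B}V_z .$$

The value $V_z$ decreases strictly when the pair increases. By (6.5), for $y\in B$,

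$$e^{Q(y)-h(y)}\le e^{2C_0-w^{i_y}(0)}\,e^{-\ell_y}. \tag{6.6}$$

If $\ell_z<-m$, maximality gives a site $y\in B$ with $h(y)\le w_z^0(y)+\ell_z$. For this site,

$$e^{-\ell_z}\le e^{Q(y)-h(y)-\kappa|y-z|^2}.$$

Sum over $z$, and use (6.6) and the last inequality in (6.3). We get

$$\sum_ze^{-\ell_z}\le e^m|B|+C_\kappa e^{2C_0}\sum_{y:\,i_y<m}e^{-\ell_y}+\frac12\sum_ye^{-\ell_y}.$$

Absorbing the last term gives

$$Z\le C|B|+C\sum_{z:\,i_z<m}e^{-\ell_z}. \tag{6.7}$$

*Step 3: the drift.* The barrier $w_z^{i_z}+\ell_z$ lies below $Q$, and hence below $h$ on $B\cup\partial B$. Call $y\in B$ a *contact site* for $z$ if $h$ equals this barrier at $y$. At such a site $\Delta_1h(y)\ge\Delta_1w_z^{i_z}(y)$ and $h(y)\le Q(y)$. By the monotonicity of $g$, the force there is at least

$$A+\gamma+\delta\big(\Delta_1w_z^{i_z}(y)-k-1\big). \tag{6.8}$$

Upward steps never increase $V_z$. If $i_z<m$, maximality implies that $z+y_{i_z}$ belongs to $B$ and is a contact site. By (6.3) and (6.8), it steps upward at rate at least $e^{n\gamma}/a$. This step lowers $V_z$ by at least $e^{-\ell_z}/(2m)$.

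A downward step changes $V_z$ only if it occurs at a contact site $y$, and afterwards $V_z\le e^{1-\ell_z}$. By (6.4), (6.8) and $2d\delta\le A$, the force at $y$ is at least $-A+\gamma$. So this step has rate at most $e^{-n\gamma}/a$. Moreover, (6.5) and (6.6) give, at a contact site,

$$e^{-\ell_z}\le e^{m+Q(y)-h(y)-\kappa|y-z|^2}\le Ce^{-\ell_y-\kappa|y-z|^2}.$$

Summing these contributions,

$$\mathcal LZ\le-\frac{e^{n\gamma}}{2ma}\sum_{z:\,i_z<m}e^{-\ell_z}+\frac{Ce^{-n\gamma}}aZ .$$

With (6.7) we obtain, for large $n$ and $\beta:=e^{n\gamma}/(Ca)$,

$$\mathcal LZ\le-\beta\,(Z-C|B|)\qquad\text{and}\qquad \mathcal LZ\le Ca^{-1}e^{-n\gamma}Z . \tag{6.9}$$

*Step 4: conclusion.* Initially $Z\le|B|e^{m+1+R/a}$. Consider the event that the process has not been stopped by time $t_1+\eta$. By the first inequality in (6.9), the expectation of $Z(t_1+\eta)$ on this event is at most

$$|B|\,e^{m+1+R/a-\beta\eta}+C|B|\le CN^d .$$

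By (6.6), $U_j<P-\eta$ somewhere implies $Z\ge e^{\eta/a}/C$. The second inequality in (6.9) now gives the same probability bound as in Proposition 6.1. ∎

**Proof of Theorem 4.3.** Uniqueness follows from Proposition 3.4.

The process $-U_j$ is of the same type as $U_j$, with $g$ replaced by $-g(t,x,-r)$. So Propositions 6.1 and 6.2 also hold in reflected form. Consider the countably many exceptional events, direct and reflected, that have rational data $D,J,P,\varepsilon,\eta,R$. By the Borel–Cantelli lemma, every subsequence has a further subsequence along which, almost surely, each of these events occurs only finitely often.

Fix such a realization. Let $\overline u$ be the upper and $\underline u$ the lower half-relaxed limit, that is, the $\limsup$ and $\liminf$ of $U_j(t',x')$ as $j\to\infty$ and $(t',x')\to(t,x)$.

*Step 1: initial and boundary values.* Apply Proposition 6.1 with $D=\Omega$, $J=[0,T]$ and $P=Rx_i(1-x_i)$. By (3.3), its hypothesis holds for large $R$. Together with reflection, this shows that $\overline u$ and $\underline u$ are locally bounded and vanish on $\partial\Omega$.

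Next take $P=\eta(1+d-|x|^2)$ and $\varepsilon=\eta$. We have $F^+(-\eta I)\le0$, as the function $w=0$ shows. Hence the hypothesis holds on every interval $[0,t_*]$ on which $|g(t,x,0)|<A$. Letting $\eta\to0$ and reflecting, we get

$$\overline u=\underline u=0\quad\text{on }[0,t_*)\times\overline\Omega. \tag{6.10}$$

*Step 2: the second condition in (3.5).* Let $\phi$ touch $\overline u$ from above at an interior point $(t_0,x_0)$. Put $\tau:=\partial_t\phi(t_0,x_0)$ and $M:=D^2\phi(t_0,x_0)$. Suppose that $\tau>0$ and $F^+(M+\varepsilon I)+g<A$ at this point.

Let $P_0$ be the second-order Taylor polynomial of $\phi(t_0,\cdot)$ at $x_0$. Choose $0<\theta<\tau$ with $\theta(1+\tau)<\varepsilon/4$. For small $r$, let $D$ be the cube of side $2r$ centred at $x_0$, and put

$$J:=[t_0-r^2,\,t_0+\theta r^2],\qquad P:=P_0+\tfrac\varepsilon4|x-x_0|^2-\theta r^2 .$$

On $J\times\overline D$ we have $\phi=P_0+\tau(t-t_0)+o(r^2)$. Hence $\overline u<P$ on the bottom and on the lateral boundary of this cylinder, whereas $\overline u(t_0,x_0)>P(x_0)$. The hypothesis of Proposition 6.1 holds with $\varepsilon/4$ in place of $\varepsilon$.

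All these properties persist under a small perturbation to rational data. Proposition 6.1 then gives $\overline u(t_0,x_0)\le P(x_0)$, a contradiction.

*Step 3: the first condition in (3.6).* Let $\phi$ touch $\underline u$ from below at $(t_0,x_0)$, and suppose that $F^+(M-\varepsilon I)+g>A$ there. Choose $\theta>0$ with $\theta(1+|\tau|)<\varepsilon/4$. With $D$ as before, put

$$J:=[t_0-\theta r^2,\,t_0+\theta r^2],\qquad P:=P_0-\tfrac\varepsilon4|x-x_0|^2+\theta r^2 .$$

For small $r$, we have $\underline u>P$ on $J\times\partial D$, whereas $\underline u(t_0,x_0)<P(x_0)$. By Step 1, $U_j\ge P-R$ on the cylinder for some $R$ and all large $j$. After perturbing to rational data, Proposition 6.2 gives $\underline u(t_0,x_0)\ge P(x_0)$. This is again a contradiction.

*Step 4: conclusion.* Reflection gives the other two conditions in (3.5) and (3.6). So $\overline u$ is a subsolution and $\underline u$ is a supersolution. Proposition 3.4 yields $\overline u\le\underline u$.

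The two limits therefore coincide with a continuous viscosity solution, and the convergence is locally uniform. By uniqueness, this solution depends neither on the realization nor on the subsequence. Convergence in probability follows. ∎

**Proof of Corollary 4.4.** (1) A $2\times2$ matrix $M$ is called *integer superharmonic* if there is $w:\mathbb Z^2\to\mathbb Z$ with $w=q_M+o(|y|^2)$ and $\Delta_1w\le1$. By [LPS, Thm. 1.1], this holds if and only if either $\operatorname{tr}M\le0$, or

$$M\le\frac12\begin{pmatrix}r+c_1&c_2\\c_2&r-c_1\end{pmatrix}$$

for some circle of $\mathcal B$ with centre $c$ and radius $r$. The matrix inequality means $\operatorname{tr}M\le r-|z(M)-c|$. So the integer superharmonic matrices form the closed set $\{\operatorname{tr}M\le\rho(z(M))\}$.

This set equals $\Gamma_1$. It is contained in $\Gamma_1$, because $w$ plus a constant dominates $q_{M-\varepsilon I}$. Conversely, let $M\in\Gamma_1$, and construct the functions $w_z$ of (6.2) for $Q=q_{M-\varepsilon I}$ and $k=1$. Their pointwise minimum over $z\in\mathbb Z^2$ stays at bounded distance from $Q$ and has Laplacian at most $1$. So $M-\varepsilon I$ is integer superharmonic for every $\varepsilon>0$, and hence so is $M$.

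Adding multiples of $y_1(y_1+1)/2$ shows that $\Gamma_k=\Gamma_1+(k-1)e_1\otimes e_1$. Therefore

$$\Gamma_k=\big\{M:\ \operatorname{tr}M\le k-1+\rho\big(z(M)-(k-1,0)\big)\big\}.$$

At the points in question, put $M=D^2u/\delta$. Conditions (3.5) and (3.6) give

$$\sigma(M-\varepsilon I)\le k+\theta\le\sigma(M+\varepsilon I)\qquad\text{for all }\varepsilon>0.$$

Since $0<\theta<1$, this means $M-\varepsilon I\in\Gamma_k$ and $M+\varepsilon I\notin\Gamma_k$ for all $\varepsilon>0$. So equality holds in the description of $\Gamma_k$, which is (4.2).

(2) Suppose that $u$ is a BV solution with friction coefficient $A'$. The energy is convex and $u$ is continuous in time. Hence $u$ is globally stable and satisfies the energy inequality, so it is an energetic solution. For coercive quadratic energies such solutions are unique [MT]. Thus

$$u=(t-A')_+\,\chi,\qquad\text{where }\ \chi\in H_0^1(\Omega),\quad \chi-\Delta\chi=1.$$

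In particular $\Delta u+g=\min(t,A')$ and $\chi>0$ in $\Omega$. By (6.10), $u=0$ for $t<A$, so $A'\ge A$.

Fix $t\in(A,T)$ with $t\ne A'$. Then $u$ is smooth near $\{t\}\times\Omega$, and (3.3) and (3.6) give

$$\Delta u-d\varepsilon\le F^+(D^2u-\varepsilon I)\le A-g\qquad\text{for all }\varepsilon>0.$$

This forces $A'=A$, and hence $A-g=\Delta u$. Since $F^+$ takes values in $\delta\mathbb Z$, we conclude that $\Delta u(t,\cdot)\in\delta\mathbb Z$ everywhere in $\Omega$. By continuity $\Delta u(t,\cdot)$ is constant, and then so is $\chi$. This contradicts $\chi>0$ and $\chi\in H^1_0(\Omega)$. ∎
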